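\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf Optimal criteria for Ahlfors currents in higher dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which bounds on the degrees $t_k$ and $t'_{k-1}$ of a nondegenerate holomorphic map, from an open manifold of dimension $k\geq2$ to a compact hermitian manifold, force the existence of an Ahlfors current. We also obtain the optimal form of both criteria of de Th\'elin. His finite type hypothesis cannot be removed: there are maps $\Cc^k\to\Pp^k$ which omit an open set and for which the ratio of the two degrees tends to zero arbitrarily fast.
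\end{abstract}

AMS: 32H30, 32A15, 32U40.

\section*{Introduction}

Throughout, $V$ is a non-compact connected complex manifold of dimension $k$, $(X,\omega)$ is a compact hermitian manifold, and $f:V\to X$ is holomorphic and nondegenerate (of rank $k$ somewhere). An exhaustion of $V$ is a proper $C^1$ function $\tau:V\to[0,+\infty[$ whose critical points are isolated outside a compact set. Put $V(r)=\{\tau<r\}$ and, following de Th\'elin \cite{DT},
$$t_k(r)=\int_{V(r)}f^*\omega^k,\qquad t_{k-1}(r)=\int_{V(r)}i\partial\tau\wedge\overline{\partial}\tau\wedge f^*\omega^{k-1}.$$
We say that $f$ \emph{has an Ahlfors current} (for $\tau$) if the currents $S_r=f_*[V(r)]/t_k(r)$ converge to a closed current along some sequence $r\to+\infty$. Inequalities between functions of $r$ are required only for large $r$, and at regular values of $\tau$ when a derivative occurs.

Nonconstant entire curves always have Ahlfors currents. For $k\geq2$ a hypothesis is needed, and \cite{DT} gives two:
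\begin{itemize}
\item[(T1)] $t_k$ has polynomial growth ($f$ is of \emph{finite type}) and $t_{k-1}=o(r^2t_k)$;
\item[(T2)] $t'_{k-1}=O(r\,t_k^{1-\epsilon})$ for some $\epsilon>0$.
\end{itemize}
They are modelled on the conditions of Chern, Stoll and Wu for the density of the image (see \cite{Ch}, \cite{St}, \cite{Wu}). Burns and Sibony \cite{BS} then gave several criteria, for K\"ahler $X$ and plurisubharmonic $\tau$, which produce closed or $dd^c$-closed limits of \emph{weighted averages} of the currents $f_*[V(r)]$. For $V=\Cc^k$, Kasuya and Popovici \cite{KP} gave a criterion in terms of another quantity, the area of the images of spheres. All these conditions are sufficient ones.

Our aim is to find the exact conditions on the degrees. The relevant quantity is
$$I(r)=\int_r^{+\infty}\frac{ds}{t'_{k-1}(s)}\in\ ]0,+\infty].$$

\begin{theorem}\label{crit}
If $\displaystyle\limsup_{r\to+\infty}t_k(r)I(r)=+\infty$, then $f$ has an Ahlfors current.
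\end{theorem}

This contains (T1) and (T2), with no growth hypothesis. The proof is short: it integrates de Th\'elin's inequality by the length-area method of Ahlfors \cite{Ah}, which is also the method of \cite{BS}. The product $t_kI$ is the one which occurs in the weighted Hardy inequality \cite{Mu}. Our main result is the converse.

\begin{theorem}\label{opt}
Let $k\geq2$ and let $A,B$ be positive continuous functions on $[0,+\infty[$. The bounds $t_k\geq A$ and $t'_{k-1}\leq B$ imply the existence of an Ahlfors current, for all $(V,\tau,X,\omega,f)$, if and only if
$$\limsup_{r\to+\infty}A(r)\int_r^{+\infty}\frac{ds}{B(s)}=+\infty .$$
When this fails, there is a counterexample with $V=\Cc^k$, $\tau$ radial, $X=\Pp^k$ and $\omega$ a multiple of the Fubini-Study form.
\end{theorem}

We also find how far each of (T1) and (T2) can be relaxed.

\begin{theorem}\label{two}
Let $k\geq2$ and let $\Gamma,\psi$ be positive nondecreasing functions on $]0,+\infty[$.
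\begin{enumerate}
\item The conditions $t_k\leq\Gamma$ and $t_{k-1}=o(r^2t_k)$ imply the existence of an Ahlfors current if and only if $\displaystyle\liminf_{r\to+\infty}\frac{\log\Gamma(r)}{\log r}<+\infty$.
\item The condition $t'_{k-1}\leq r\,\psi(t_k)$ implies the existence of an Ahlfors current if and only if $\displaystyle\int_1^{+\infty}\frac{\psi(x)}{x^2}\,dx<+\infty$.
\end{enumerate}
In both cases the counterexamples have $V=\Cc^k$, $\tau=\|z\|^2$ and $X=\Pp^k$.
\end{theorem}

These counterexamples concern a given exhaustion. Without a bound on the growth, no condition on the ratio $t_{k-1}/t_k$ even implies that the image is dense.

\begin{theorem}\label{omit}
Let $k\geq2$ and let $\epsilon$ be a positive continuous function on $[0,+\infty[$. There is a nondegenerate holomorphic map $f:\Cc^k\to\Pp^k$ which omits a nonempty open set and satisfies $t_{k-1}(r)\leq\epsilon(r)t_k(r)$ for $\tau=\|z\|^2$. In particular $f$ has no Ahlfors current for any exhaustion.
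\end{theorem}

The first part proves Theorem \ref{crit} and the sufficiency in Theorems \ref{opt} and \ref{two}. The second contains a gluing lemma, which adds many preimages to a map at a small cost in $t_{k-1}$. We use it in the third part to prove the necessity, and in the fourth to prove Theorem \ref{omit}. The last part is about the balls of $\Cc^k$. It shows in particular that Chern's condition gives an Ahlfors current when it holds with a limit, but not when it holds with a lower limit.

\section{Proof of the criteria}

\subsection{Proof of Theorem \ref{crit}}

We use \cite[Theorem 1]{DT}. For large $r$, the functions $t_k$ and $t_{k-1}$ are continuous, they are $C^1$ outside the discrete set of critical values of $\tau$, and outside this set
$$\|\partial f_*[V(r)]\|^2\leq K(X)\,t'_{k-1}(r)\,t'_k(r).$$
The currents $S_r$ are positive of mass $1$. So if $f$ has no Ahlfors current, there is $\gamma>0$ such that $\|\partial S_r\|\geq\gamma$ for all large regular values $r$. Then
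$$\frac1{t'_{k-1}}\leq\frac{K(X)}{\gamma^2}\,\frac{t'_k}{t_k^2}.$$
Integrating from $r$ to $+\infty$ gives $t_k(r)I(r)\leq K(X)/\gamma^2$. \qed

\subsection{Sufficiency in Theorems \ref{opt} and \ref{two}}

For Theorem \ref{opt} it is immediate from Theorem \ref{crit}.

In the first case of Theorem \ref{two}, as in \cite{DT}, there are $K$ and $R_n\to+\infty$ with $t_k(2R_n)\leq Kt_k(R_n)$, since otherwise $\log t_k(r)/\log r\to+\infty$. The Cauchy-Schwarz inequality on $[R_n,2R_n]$ gives
$$t_k(R_n)I(R_n)\geq\frac{R_n^2\,t_k(2R_n)}{K\,t_{k-1}(2R_n)}\longrightarrow+\infty .$$

In the second case, suppose that $t_kI\leq L$. The function $u=L/I$ is increasing and $u\geq t_k$. Hence, almost everywhere,
$$\psi(u)\frac{u'}{u^2}=\frac{\psi(u)}{L\,t'_{k-1}}\geq\frac1{Lr},$$
which contradicts the convergence of $\int_1^{+\infty}\psi(x)x^{-2}dx$. So Theorem \ref{crit} applies in both cases. \qed

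\section{A gluing lemma}

Let $\Bb_r$ be the open ball of centre $0$ and radius $r$, in $\Cc^k$ or in $\Cc^2$, and let $\beta=\frac i2\partial\overline\partial\|z\|^2$. For a holomorphic map $f:\Cc^k\to X$ with $\omega$ K\"ahler, put
$$a_k(f,r,\varphi)=\int_{\Bb_r}f^*(\varphi\,\omega^k),\qquad a_{k-1}(f,r)=\int_{\Bb_r}\beta\wedge f^*\omega^{k-1},\qquad b(f,r)=\frac{a_{k-1}(f,r)}{r^2}.$$
We omit $\varphi$ when $\varphi=1$, and $f$ when it is understood. The function $b$ is nondecreasing by Lelong's theorem. For $\tau=\|z\|^2$, Stokes' formula gives $t'_{k-1}(r^2)=\int_{\partial\Bb_r}i\overline\partial\tau\wedge f^*\omega^{k-1}=2a_{k-1}(r)$. Thus
\begin{equation}\label{dict}
\begin{gathered}
t_k(r^2)=a_k(r),\qquad t'_{k-1}(r^2)=2r^2b(r),\\
t_{k-1}(r^2)\leq2r^4b(r),\qquad I(r^2)=\int_r^{+\infty}\frac{d\rho}{\rho\,b(\rho)}.
\end{gathered}
\end{equation}

Until the last part, $k\geq2$, $X=\Pp^k$ and $\omega$ is the Fubini-Study form with $\int\omega^k=1$. We use affine coordinates $[1:w_1:\dots:w_k]$. The image of $\omega^k$ by $w_1$ is the Fubini-Study probability measure $\mu$ on $\Cc$. We write $z=(z',z'')\in\Cc^2\times\Cc^{k-2}$; the variable $z''$ is absent if $k=2$.

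Fix a nonconstant entire function $q=q(z')$ on $\Cc^2$. Let $\Sigma$ be a finite set of regular values of $q$. We call a map \emph{admissible with poles $\Sigma$} if it has the form
$$f(z)=[1:h(q):\Phi(z'):\Lambda(q)z''],$$
where:
\begin{itemize}
\item $h$ and $\Lambda$ are rational functions whose poles lie in $\Sigma$ and have order at most $2$;
\item $\Phi$ is holomorphic outside $q^{-1}(\Sigma)$, and for each $c\in\Sigma$ there is $d\geq3$ such that $(q-c)^d\Phi$ is holomorphic and without zeros near $\{q=c\}$.
\end{itemize}
Such a map is holomorphic on all of $\Cc^k$, and equals $[0:0:1:0]$ where $q\in\Sigma$. The constant map $[1:0:0:0]$ is admissible with no poles.

Take an admissible $f$, a regular value $c\notin\Sigma$, and the curve $Z=\{q=c\}\subset\Cc^2$. Let $P(z',w)$ be a polynomial in $w\in\Cc$, of degree at most $d-3$, with entire coefficients. Assume that $P(\cdot,w)$ has isolated zeros on $Z$ for almost every $w$. Let $\nu(r,w)$ and $\overline\nu(r,w)$ be the numbers of these zeros in $\Bb_r$ and $\overline{\Bb}_r$, with multiplicity. For an integer $N\geq1$ and $\eta>0$, put
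\begin{align*}
\Psi_N(z',\zeta)&=\Phi(z')+N^2\zeta+N^3\zeta^2P(z',h(c)+\zeta)+\zeta^d,\\
F_N(z,\zeta)&=[1:h(q)+\zeta:\Psi_N(z',\zeta):(\Lambda(q)+N^3\zeta^2)z''],\\
f_{N,\eta}(z)&=F_N\Big(z,\frac{\eta}{q(z')-c}\Big).
\end{align*}
The map $f_{N,\eta}$ is admissible with poles $\Sigma\cup\{c\}$. For fixed $N$, it converges to $f$ locally uniformly outside $\{q=c\}$ as $\eta\to0$.

\begin{lemma}\label{glue}
Let $r>0$, $\epsilon>0$, and let $\varphi\geq0$ be continuous on $\Pp^k$. If $N$ is large enough, and then $\eta$ is small enough, we have
\begin{gather}
\int\varphi\,\nu(r,w_1)\,\omega^k-\epsilon\leq a_k(f_{N,\eta},r,\varphi)-a_k(f,r,\varphi)\leq\int\varphi\,\overline\nu(r,w_1)\,\omega^k+\epsilon,\label{g1}\\
b(f_{N,\eta},r)-b(f,r)\leq d\,r^{-2}\area(Z\cap\Bb_r)+\epsilon.\label{g2}
\end{gather}
\end{lemma}

The point is that (\ref{g2}) does not depend on the number of zeros of $P(\cdot,w)$.

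\begin{proof}
\emph{The limit $\eta\to0$.} The map $F_N$ is holomorphic on $\Cc^k\times\Pp^1$ outside $\{q\in\Sigma,\ \zeta=\infty\}$. Write $\zeta=\zeta_1/\zeta_0$. The hypersurfaces $Y_\eta=\{(q-c)\zeta_1=\eta\zeta_0\}$, $0\leq\eta\leq1$, lie in the closed set $\{|(q-c)\zeta_1|\leq|\zeta_0|\}$, near which $F_N$ is holomorphic. For $\eta>0$, $Y_\eta$ is a graph over $\Cc^k$ on which $F_N=f_{N,\eta}$. By the Poincar\'e-Lelong formula,
$$[Y_\eta]\longrightarrow[Y_0]=[\Cc^k\times\{0\}]+[W],\qquad W=Z\times\Cc^{k-2}\times\Pp^1 .$$
The set $\{\|z\|=r\}$ has measure zero in $Y_0$, and $F_N(z,0)=f(z)$. Let $g_N=F_N|_W$ and $W_r=W\cap\{\|z\|<r\}$. As $\eta\to0$, the increments of $a_k(\cdot,r,\varphi)$ and $a_{k-1}(\cdot,r)$ therefore tend to
$$\int_{W_r}g_N^*(\varphi\,\omega^k)\qquad\text{and}\qquad\int_{W_r}\beta\wedge g_N^*\omega^{k-1}.$$
It remains to estimate these two integrals as $N\to+\infty$.

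Let $E$ be the finite dimensional space of holomorphic functions on $Z$ spanned by $1$, $\Phi$ and the coefficients of $P$. There is $K_0$ such that every element of $E$ has at most $K_0$ isolated zeros in $Z\cap\overline\Bb_r$. Indeed, only finitely many components of $Z$ meet $\overline\Bb_r$. On each of them the bound follows from Hurwitz's theorem and the compactness of the unit sphere in the space of restrictions.

\emph{The first integral.} It equals $\int\varphi\,n_N\,\omega^k$, where $n_N$ counts the preimages in $W_r$. Take a point $[1:w_1:w_2:w'']$ which is a regular value of every $g_N$, such that $w_1\neq h(c)$ and $P(\cdot,w_1)$ has isolated zeros on $Z$. Its preimages are given by $\zeta=w_1-h(c)$ and
$$P(z',w_1)=\frac{w_2-\Phi(z')-N^2\zeta-\zeta^d}{N^3\zeta^2},\qquad z''=\frac{w''}{\Lambda(c)+N^3\zeta^2}.$$
Both right-hand sides tend to $0$, locally uniformly on $Z$. By Hurwitz's theorem,
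$$\nu(r,w_1)\leq\liminf n_N\leq\limsup n_N\leq\overline\nu(r,w_1).$$
As $n_N\leq K_0$ almost everywhere, Fatou's lemma gives (\ref{g1}).

\emph{The second integral.} By Crofton's formula it is the average, over the lines $\ell\subset\Pp^k$, of the integral of $\beta$ on the curve $\gamma_N=g_N^{-1}(\ell)\cap W_r$. Almost every line is transverse to all the $g_N$ and has equations $w_j=\ell_j(w_1)$, $2\leq j\leq k$, with $\ell_j$ affine. On $\gamma_N$ we then have $\zeta\neq\infty$ and
\begin{gather}
\Psi_N(z',\zeta)=\ell_2(h(c)+\zeta),\label{l1}\\
(\Lambda(c)+N^3\zeta^2)z_j=\ell_j(h(c)+\zeta)\qquad(3\leq j\leq k).\label{l2}
\end{gather}
For $j\geq3$ we may assume that $\ell_j(h(c)+\zeta)$ vanishes neither at $\zeta=0$ nor at a zero of any $\Lambda(c)+N^3\zeta^2$. Then $\zeta$ determines $z''$. Equation (\ref{l1}) is monic of degree $d$ in $\zeta$, so the projection $\gamma_N\to Z\cap\Bb_r$ is at most $d$-to-one. The variables $z_1,z_2$ thus contribute at most $d\area(Z\cap\Bb_r)$ to $\int_{\gamma_N}\beta$.

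Fix $j\geq3$. A nonzero value of $z_j$ leaves at most two values of $\zeta$ in (\ref{l2}). For each of them, (\ref{l1}) is the vanishing of an element of $E$. So $z_j$ takes almost every value at most $2K_0$ times on $\gamma_N$, and
$$\int_{\gamma_N}\tfrac i2dz_j\wedge d\overline z_j\leq2K_0\area(z_j(\gamma_N))\leq2K_0\pi r^2 .$$
By dominated convergence, it suffices to show that $\area(z_j(\gamma_N))\to0$ for fixed $\ell$.

If $K$ is a large constant, (\ref{l1}) has no solution with $\|z'\|\leq r$ and $KN^{-2}\leq|\zeta|\leq(KN)^{-1}$, because there the term $N^2\zeta$ dominates the sum of the others. Where $|\zeta|<KN^{-2}$ we have $N^3\zeta^2\to0$, so $z_j$ tends uniformly to the point $\ell_j(h(c))/\Lambda(c)$ of $\Pp^1$. Where $|\zeta|>(KN)^{-1}$ we have
$$|z_j|=O\Big(\frac{1+|\zeta|}{N^3|\zeta|^2}\Big)=O(1/N).$$
So the subsets $z_j(\gamma_N)$ of the disc of radius $r$ shrink to at most two points. This proves (\ref{g2}).
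\end{proof}

\section{Proof of the optimality}

Put $Q=32$. The examples for Theorems \ref{opt} and \ref{two} come from the following statement.

\begin{proposition*}
There is a constant $K_1$, depending only on $k$, with the following property. Let $(b_n)_{n\geq0}$ be a positive nondecreasing sequence with $\sum b_nQ^{-n}=+\infty$, and let $r_n>0$ satisfy $\log(r_{n+1}/r_n)=b_nQ^{-n}$. Then there is a nondegenerate holomorphic map $f:\Cc^k\to\Pp^k$, without Ahlfors current for $\tau=\|z\|^2$, such that for large $n$ and $r\in[r_n,r_{n+1}]$,
$$K_1^{-1}Q^n\leq a_k(r)\leq K_1Q^n,\qquad b(r)\leq K_1b_{n+1}.$$
\end{proposition*}

The map will cover three regions of $\Pp^k$ in turn, so that at every radius one of them is covered much more than another. It is built by adding rational functions one at a time, as is done for entire curves in \cite{CHX}.

\subsection{Lacunary polynomials on conics}

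Let $\xi_n=e^{2i\pi n/3}$ and $\pi_n(w)=\frac13(1+w/\xi_n+w^2/\xi_n^2)$. Then $\pi_l(\xi_n)$ is $1$ if $l\equiv n \bmod 3$, and $0$ otherwise. Choose discs $U_n$ centred at $\xi_n$, depending only on $n \bmod 3$, such that
\begin{equation}\label{disc}
\pi_n\neq0\quad\text{and}\quad|\pi_l|\leq e^{-16}|\pi_n|\quad\text{on }U_n\text{ for }l\not\equiv n .
\end{equation}

The sequence $b_n$ tends to infinity. A \emph{block} is a maximal interval of integers $[p,p']$ on which $\lfloor\log_2b_n\rfloor$ is constant. We discard the first blocks, so that $p\geq1$ and $b_{p-1}\geq1$. To a block we attach
$$\rho=\sqrt{r_{p-1}r_p},\qquad c=\rho^2/2,\qquad Z=\{z_1z_2=c\}.$$
This conic is at distance $\rho$ from the origin. In this part $K$ denotes absolute constants.

\begin{lemma}\label{block}
For each block there are a polynomial $P(z',w)$ and an integer $d\geq\deg_wP+3$ such that:
\begin{itemize}
\item[(i)] for almost every $w$, $\overline\nu(r,w)\leq2Q^{p'}$ for all $r$;
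\item[(ii)] if $p\leq j\leq p'+1$, $j-2\leq n\leq\min(j,p')$ and $w\in U_n$, then $\nu(r_j,w)$ and $\overline\nu(r_j,w)$ both equal $2Q^n$ if $n\geq p$, and $0$ if $n<p$;
\item[(iii)] $\int\overline\nu(r_j,w)\,d\mu(w)\leq KQ^j$ for $p\leq j\leq p'$;
\item[(iv)] $d\,r_j^{-2}\area(Z\cap\Bb_{r_j})\leq K\sqrt{b_pb_j}$ for $j\geq p$.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize $Z$ by $z'=\sqrt c\,(v,1/v)$, $v\in\Cc^*$. For $r=\rho e^u$ with $u>0$, the set $Z\cap\Bb_r$ is the annulus $|\log|v||<x(u)$, where $\cosh2x(u)=e^{2u}$. A computation gives
$$x'(u)=(1-e^{-4u})^{-1/2},\qquad\area(Z\cap\Bb_r)=2\pi r^2/x'(u).$$
We have $x'\geq1$, the function $x'$ decreases, and $\sqrt u\,x'(u)$ increases. Put
$$u_n=\log(r_n/\rho),\quad x_n=x(u_n)\quad(n\geq p),\qquad M=b_p\,x'(u_{p+1})\geq1 .$$
We claim that
\begin{equation}\label{gap}
M/2\leq Q^n(x_{n+1}-x_n)\leq4M\qquad(p\leq n\leq p').
\end{equation}
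On $[u_p,u_{p+1}]$ we have $1\leq x'(u)/x'(u_{p+1})\leq\sqrt{u_{p+1}/u}$, and the mean of the last function is at most $2$. This gives the case $n=p$. In the block $b_p\leq b_n<2b_p$, and $u_{p+1}\geq b_pQ^{-p}$, so $u_{p'+1}\leq4u_{p+1}$. Thus $1/2\leq x'(u)/x'(u_{p+1})\leq1$ on $[u_{p+1},u_{p'+1}]$, which gives the other cases.

Let $m=\lceil M\rceil$, $d=2m+3$ and
$$P=\sum_{l=p-2}^{p'}\pi_l(w)^m\,G_l,\qquad G_l=\begin{cases}e^{3Ml}&\text{if }l<p,\\ e^{3Ml-Q^lx_l}\,(v^{Q^l}+v^{-Q^l})&\text{if }l\geq p.\end{cases}$$
This is a polynomial in $(z',w)$ once $v$ and $v^{-1}$ are replaced by $z_1/\sqrt c$ and $z_2/\sqrt c$. When $\pi_{p'}(w)\neq0$ it is a nonzero Laurent polynomial in $v$ of degree $Q^{p'}$, whence (i).

Let $p\leq j\leq p'+1$. For $l\geq p$ we have $Q^lx_j\geq Q^pu_p=16b_{p-1}\geq1$. So on the two circles $|\log|v||=x_j$, the number $\log|G_l|$ differs from $3Ml+Q^l(x_j-x_l)$ by at most $1$. With (\ref{gap}) we get, on these circles,
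\begin{equation}\label{size}
\begin{aligned}
M(3l-1)\leq\log|G_l|&\leq M(3l+6)&&\text{if }l\leq j,\\
\log|G_l|&\leq M(3l+1-Q^{l-j}/2)&&\text{if }l>j.
\end{aligned}
\end{equation}
The first line also holds for $l<p$.

Take $n$ and $w$ as in (ii). We divide each term $l\neq n$ of $P$ by the term of index $n$, and bound the modulus of the quotient with (\ref{disc}) and (\ref{size}).
\begin{itemize}
\item If $l\leq j$ and $l\equiv n$, then $l=n-3s$ with $s\geq1$, and the bound is $e^{7-9s}$.
\item If $l\leq j$ and $l\not\equiv n$, then $l\leq n+2$, and the bound is $e^{3(l-n)-9}$.
\item If $l=j+s$ with $s\geq1$, the bound is $\exp(3s+8-Q^s/2)$.
\end{itemize}
The three sums are less than $0.14$, $0.06$ and $0.01$. Hence on both circles
\begin{equation}\label{rouche}
|P-\pi_n^mG_n|\leq\tfrac12|\pi_n^mG_n| .
\end{equation}
The function $G_n$ has $2Q^n$ zeros, all on $|v|=1$, if $n\geq p$, and none if $n<p$. Rouch\'e's theorem gives (ii).

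For (iii), let $J(x,w)$ be the mean of $\log|P(\cdot,w)|$ on $|v|=e^x$. It is even and convex in $x$, and Jensen's formula gives
$$\overline\nu(r_j,w)\leq2\,\frac{J(x_{j+1},w)-J(x_j,w)}{x_{j+1}-x_j}.$$
Since $|\pi_l(w)|\leq1+|w|^2$, (\ref{size}) gives $\int J(x_{j+1},w)\,d\mu\leq3Mj+KM$. On the other hand, for $a\in\Cc$,
$$\int\log|w-a|\,d\mu(w)=\tfrac12\log(1+|a|^2)\geq\log|\xi_j-a|-\tfrac12\log2 .$$
Factorize $P$ as a polynomial in $w$, and use (\ref{rouche}) with $n=j$ and $w=\xi_j$. This gives $\int J(x_j,w)\,d\mu\geq3Mj-KM$. Now (iii) follows from (\ref{gap}).

Finally $u_j\leq u_{p+1}+b_jQ^{-p}$, so $u_j/u_{p+1}\leq2b_j/b_p$ and $x'(u_{p+1})/x'(u_j)\leq\sqrt{2b_j/b_p}$. As $d\leq7M$, the formula for the area gives (iv).
\end{proof}

\subsection{Proof of the proposition}

Number the blocks by $\alpha=1,2,\dots$ in increasing order, and index their data by $\alpha$. A block with $p>n$ has its conic outside $\overline\Bb_{r_n}$. For large $n$, Lemma \ref{block} therefore gives
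\begin{equation}\label{sums}
\begin{gathered}
\sum_\alpha\nu_\alpha(r_n,\cdot)\geq2Q^n\ \text{ on }U_n,\qquad\sum_\alpha\overline\nu_\alpha(r_{n+1},\cdot)\leq\tfrac2{31}Q^n\ \text{ a.e. on }U_{n-1},\\
\sum_\alpha\int\overline\nu_\alpha(r_n,w)\,d\mu\leq KQ^n,\qquad\sum_\alpha d_\alpha r_n^{-2}\area(Z_\alpha\cap\Bb_{r_n})\leq Kb_n .
\end{gathered}
\end{equation}
For the second inequality, use (i) for the blocks with $p'\leq n-1$, and (ii) with $j=n+1$ for the other blocks with $p\leq n+1$; the total is at most $2\sum_{l\leq n-1}Q^l$. The third follows from (i) and (iii). The fourth follows from (iv), because the numbers $b_p$ lie in distinct dyadic intervals.

Choose continuous functions $\varphi_n\geq0$ on $\Pp^k$, depending only on $n\bmod3$, with compact support in $\{w_1\in U_n\}$ and $\int\varphi_n\omega^k=1$. Put $E_n=\min(n,b_n)$, which tends to infinity. We take $q=z_1z_2$ and start from the constant map $f_0=[1:0:0:0]$. We define $f_\alpha=(f_{\alpha-1})_{N,\eta}$ with the data of the block $\alpha$, and choose $N,\eta$ so that:
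\begin{itemize}
\item[(a)] for \emph{every} $n\geq1$, (\ref{g1}) and (\ref{g2}) hold with $r=r_n$, $\epsilon=2^{-\alpha}E_n$ and $\varphi\in\{1,\varphi_0,\varphi_1,\varphi_2\}$;
\item[(b)] the distance from $f_\alpha$ to $f_{\alpha-1}$ is at most $2^{-\alpha}$ on $\Bb_{\rho_\alpha/2}$.
\end{itemize}
To see that (a) can be achieved, note that $f_{\alpha-1}$ and $(f_{\alpha-1})_{N,\eta}$ are rational, of degree at most some $D$ independent of $N$ and $\eta$. By B\'ezout's theorem, a generic point has at most $D^k$ preimages, and the preimage of a generic line has degree at most $D^{k-1}$. So both maps satisfy $a_k\leq D^k$ and $b\leq\pi D^{k-1}$ at all radii. The function $\overline\nu_\alpha$ is also bounded, by (i). Since $E_n\to+\infty$, there is $n_\alpha$ such that (a) holds for $n\geq n_\alpha$, whatever $N$ and $\eta$ are. Lemma \ref{glue} handles the finitely many remaining $n$, and (b) holds for small $\eta$.

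By (b), the $f_\alpha$ converge locally uniformly to a holomorphic map $f:\Cc^k\to\Pp^k$. We sum (a) over $\alpha$ and use (\ref{sums}). For large $n$,
\begin{gather*}
a_k(f,r_n,\varphi_n)\geq2Q^n-n,\qquad a_k(f,r_{n+1},\varphi_{n-1})\leq\tfrac2{31}Q^n+n+1,\\
a_k(f,r_n)\leq KQ^n,\qquad b(f,r_n)\leq Kb_n .
\end{gather*}
All these quantities are nondecreasing in $r$. This gives the bounds of the proposition, and in particular $f$ is nondegenerate. It also gives, for large $n$ and every $r\in[r_n,r_{n+1}]$,
$$\frac{a_k(f,r,\varphi_n)-a_k(f,r,\varphi_{n-1})}{a_k(f,r)}\geq\frac{Q^n}{KQ^{n+1}}=\frac1{KQ}.$$
A closed current of bidimension $(k,k)$ on $\Pp^k$ is a multiple of $[\Pp^k]$, so it takes the same value on the three forms $\varphi_n\omega^k$. Hence no limit of the currents $S_r$, as $r\to+\infty$, is closed. \qed

\subsection{Necessity in Theorem \ref{opt}}

Suppose that $A(r)\int_r^{+\infty}ds/B(s)\leq L$. Apply the proposition with $b_n=Q^n$ and $r_n=e^n$. For $r\in[r_n,r_{n+1}]$, restricting the integral in (\ref{dict}) to $[r_{n+1},r_{n+2}]$ gives $t_k(r^2)I(r^2)\geq(K_1Q)^{-2}$. Multiplying $\omega$ by a constant multiplies $t_kI$ by the same constant, so we may assume that $t_kI\geq L$. Moreover $I$ is finite, by Theorem \ref{crit}.

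For large $r$ define $\chi(r)$ by
$$\int_{\chi(r)}^{+\infty}\frac{ds}{B(s)}=I(r).$$
Then $\chi$ is $C^1$, tends to infinity, and satisfies $\chi'\,t'_{k-1}=B\circ\chi$. Extend it to a nonnegative nondecreasing $C^1$ function on $[0,+\infty[$. The large sublevel sets of the exhaustion $\chi(\|z\|^2)$ are balls, so $f$ has no Ahlfors current for it. The corresponding degrees $\widetilde t_k$, $\widetilde t_{k-1}$ satisfy
$$\widetilde t\,'_{k-1}(\chi(r))=\chi'(r)\,t'_{k-1}(r)=B(\chi(r)),\qquad\widetilde t_k(\chi(r))=t_k(r)\geq\frac L{I(r)}\geq A(\chi(r)).$$
This is the required counterexample. \qed

\subsection{Necessity in Theorem \ref{two}}

Suppose that $\log\Gamma(r)/\log r\to+\infty$. There are $s_n\geq1$ with $s_n=o(n)$ and $\Gamma(e^{s_n})\geq K_1Q^n$. Put
$$\delta_n=\sup_{l\geq1}\,2^{-\max(n-l,0)}\,\frac{s_l}l .$$
This sequence is nonincreasing and tends to $0$. It satisfies $\delta_{n+1}\geq\delta_n/2$, and $\delta_n\geq s_n/n\geq1/n$ for $n\geq1$. So the proposition applies with $b_n=Q^n\delta_n$ and $r_0=1$, and we have $\log r_n\geq n\delta_n\geq s_n$. For $r\in[r_n,r_{n+1}]$, (\ref{dict}) gives
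$$t_k(r^2)\leq K_1Q^n\leq\Gamma(r^2),\qquad\frac{t_{k-1}(r^2)}{r^4\,t_k(r^2)}\leq2K_1^2Q\,\delta_{n+1}\longrightarrow0 .$$
This settles the first case.

Suppose now that $\int_1^{+\infty}\psi(x)x^{-2}dx=+\infty$. The sequence $b_n=\psi(Q^{n-1}/K_1)/(2K_1)$ satisfies $\sum b_nQ^{-n}=+\infty$. For the map given by the proposition and $r\in[r_n,r_{n+1}]$,
$$t'_{k-1}(r^2)=2r^2b(r)\leq r^2\psi(Q^n/K_1)\leq r^2\psi(t_k(r^2)).$$
This settles the second case. \qed

\section{Proof of Theorem \ref{omit}}

By (\ref{dict}), after changing the function $\epsilon$, it is enough to obtain $a_{k-1}(r)\leq\epsilon(r)a_k(r)$. We use Lemma \ref{glue} with another function $q$.

The automorphism $(x,y)\mapsto(y,y^2+x/2)$ of $\Cc^2$ has an attracting fixed point at $0$. The basin $\Omega$ of such a point is biholomorphic to $\Cc^2$ \cite[Appendix]{RR}. The region $|y|\geq\max(|x|,2)$ is forward invariant, and there $|y|$ is multiplied by at least $3/2$ at each step. Hence
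$$\Omega\subset\Delta=\{(x,y):|y|\leq\max(|x|,2)\}.$$
Let $\Theta=(q,y):\Cc^2\to\Omega$ be a biholomorphism. The function $q$ has no critical point.

For $\rho\geq1$ choose a point $p_\rho$ of the sphere of radius $\rho$ in $\Cc^2$ at which $|q|$ is maximal. Put $c_\rho=q(p_\rho)$ and $Z_\rho=\{q=c_\rho\}$. By the maximum principle, $Z_\rho$ does not meet $\Bb_\rho$, and $|c_\rho|$ increases strictly to infinity. For an integer $L\geq1$ we use on $Z_\rho$ the polynomial
$$P(z',w)=w^{8L}-\left(\frac{y(z')-y(p_\rho)}{2\max(|c_\rho|,2)}\right)^L,\qquad d=8L+3\leq11L .$$

\begin{lemma}\label{local}
There is a nondecreasing function $K(\rho)$ such that, for $0\leq\delta\leq1$ and all $L$,
$$\area(Z_\rho\cap\Bb_{\rho+\delta})\leq K(\rho)\,\delta^{1/2},\qquad\int\nu(\rho+\delta,w)\,d\mu(w)\geq\frac{L\,\delta^{1/4}}{K(\rho)} .$$
\end{lemma}

\begin{proof}
Let $\rho\leq R$; the constants below depend only on $R$. The function $u=\|\Theta^{-1}\|^2$ is strictly subharmonic in $y$. So $\Theta(\overline\Bb_{R+1})$ is covered by finitely many boxes on each of which $\partial^2u/\partial(\operatorname{Re}y)^2$ or $\partial^2u/\partial(\operatorname{Im}y)^2$ has a positive lower bound. On a segment of such a box in the corresponding direction, the set where $\rho^2\leq u\leq(\rho+\delta)^2$ has length $O(\delta^{1/2})$. Fubini's theorem in the line $x=c_\rho$ gives the first estimate.

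The map $\Theta^{-1}$ is Lipschitz near $\Theta(\overline\Bb_R)$. So the image of $Z_\rho\cap\Bb_{\rho+\delta}$ by $y$ contains a disc of centre $y(p_\rho)$ and radius $\delta/K'$. Hence $\nu(\rho+\delta,w)\geq L$ when $|w|^8<\delta/K''$. Since $\mu(\{|w|<s\})=s^2/(1+s^2)$, the second estimate follows.
\end{proof}

Choose a nonincreasing function $\delta(\rho)\in\ ]0,1]$ such that $11K(\rho)^2\delta(\rho)^{1/4}<\min_{[1,\rho+1]}\epsilon$. Put $\rho_1=1$, $\rho_{j+1}=\rho_j+\delta(\rho_j)/2$ and $c_j=c_{\rho_j}$. Then $\rho_j\to+\infty$ and $\rho_{j+2}-\rho_j\leq\delta(\rho_j)$. So the continuous function
$$H_j(r)=\frac{\epsilon(r)\,s^{1/4}}{K(\rho_j)}-11K(\rho_j)\,s^{1/2},\qquad s=\max(r-\rho_j,0),$$
vanishes on $[1,\rho_j]$ and is positive on $]\rho_j,\rho_{j+2}]$.

Starting from $f_0=[1:0:0:0]$, we define $f_j=(f_{j-1})_{N,\eta}$ with the curve $Z_{\rho_j}$, choosing $L$, $N$ and $\eta=\eta_j$ in this order. The first two components of $f_j$ are $h_j(q)$, where $h_j(x)=\sum_{l\leq j}\eta_l/(x-c_l)$, and a function $\Phi_j(q,y)$, rational in $q$ and polynomial in $y$. We require, for $j\geq1$:
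\begin{itemize}
\item[(a)] $\epsilon(r)a_k(f_j,r)-a_{k-1}(f_j,r)>0$ on $[\rho_2,\rho_{j+2}]$, and $a_k(f_j,\rho_2)>\frac12a_k(f_1,\rho_2)$;
\item[(b)] $|h_j(c_l)|\leq1-2^{-j}$ for all $l>j$, and $f_j$ is within $2^{-j}$ of $f_{j-1}$ on $\Bb_{\rho_j/2}$;
\item[(c)] $|\Phi_j(x,y)|>1$ whenever $(x,y)\in\Delta$ and $2\leq|h_j(x)|\leq3$.
\end{itemize}

By Lemmas \ref{glue} and \ref{local}, passing from $f_{j-1}$ to $f_j$ increases $\epsilon\,a_k-a_{k-1}$ by at least $LH_j$, up to an arbitrarily small error. This holds uniformly on $[1,\rho_{j+2}]$. Indeed $a_k(f_j,\cdot)$ and $a_{k-1}(f_j,\cdot)$ are nondecreasing, and they are compared with continuous functions independent of $N$ and $\eta$, so finitely many radii suffice. We choose $L$ so that $\epsilon\,a_k(f_{j-1},\cdot)-a_{k-1}(f_{j-1},\cdot)+LH_j$ is positive on $[\rho_{j+1},\rho_{j+2}]$. By induction it is positive on all of $[\rho_2,\rho_{j+2}]$. Also $a_k(\cdot,\rho_2)$ decreases by an arbitrarily small amount at most, by (\ref{g1}). So (a) holds for $N$ large and $\eta$ small. Condition (b) holds for $\eta$ small.

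For (c), write $h=h_{j-1}$ and $c=c_j$, and regard $\Psi_N$ as a function of $(x,y,\zeta)$. On the compact set
$$\{x=c,\ (x,y)\in\Delta,\ 2\leq|h(c)+\zeta|\leq3\}$$
we have $|\zeta|\geq1$ and $|P|\geq1$. So $|\Psi_N|>1$ there if $N$ is large. Fix such an $N$, and suppose that (c) fails for a sequence $\eta\to0$. We get points with
$$(x,y)\in\Delta,\qquad(x-c)\zeta=\eta,\qquad2\leq|h(x)+\zeta|\leq3,\qquad|\Psi_N(x,y,\zeta)|\leq1 .$$
The points $x$ cannot accumulate at infinity or at a pole of $h$, for then $h(x)+\zeta$ would accumulate at $0$ or $\infty$. So $(x,y,\zeta)$ is bounded, and $\Psi_N$ is continuous at its cluster points. A cluster point satisfies $x=c$ or $\zeta=0$. The first case contradicts the choice of $N$. The second contradicts (c) for $f_{j-1}$, or $h_0=0$ if $j=1$. This completes the induction.

The maps $f_j$ converge to a holomorphic map $f$. By (a), it is nondegenerate and $a_{k-1}(r)\leq\epsilon(r)a_k(r)$ for $r\geq\rho_2$. By (c), every $f_j$ omits the open set $\{2<|w_1|<3,\ |w_2|<1\}$ of the affine chart, and so does $f$. For any exhaustion, the limits of the currents $S_r$ vanish on this set and have mass $1$, so they are not closed. \qed

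\section{The particular case $V=\Cc^k$}

Here $X$ is K\"ahler and $\Cc^k$ is exhausted by its balls. Recall that $b(r)=a_{k-1}(r)/r^2$. Theorem \ref{crit} becomes a criterion without derivatives, which is again optimal.

\begin{theorem}\label{balls}
A nondegenerate holomorphic map $f:\Cc^k\to X$ has an Ahlfors current if
$$\limsup_{r\to+\infty}a_k(r)\int_r^{+\infty}\frac{d\rho}{\rho\,b(\rho)}=+\infty .$$
Conversely, let $k\geq2$ and let $B$ be positive and nondecreasing, with $J(r)=\int_r^{+\infty}\frac{d\rho}{\rho B(\rho)}$ finite. Assume that there is $K$ such that $B(r')\leq KB(r)$ whenever $r$ is large and $J(r')\geq J(r)/2$. Then some nondegenerate $f:\Cc^k\to\Pp^k$ without Ahlfors current satisfies $b=O(B)$ and $\liminf a_kJ>0$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{crit} and (\ref{dict}). For the second, define $r_n$ for large $n$ by $J(r_n)=Q^{-n}$, and put $b_n=Q^n\log(r_{n+1}/r_n)$. Then
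$$\tfrac{31}{32}B(r_n)\leq b_n\leq\tfrac{31}{32}B(r_{n+1}).$$
So $b_n$ is nondecreasing and $b_{n+1}\leq K^{10}B(r_n)$. We complete the first terms of the sequence and apply the proposition.
\end{proof}

The regularity assumption holds for $B=(\log r)^{1+s}$, $r^s$ and $e^{r^s}$, for every $s>0$. It excludes $B=\log r\,(\log\log r)^2$, and we do not know whether it can be dropped. No such assumption is made in Theorems \ref{opt} and \ref{two}.

Finally, let $T(r)=\int_0^ra_k(\rho)\,d\rho/\rho$. Burns and Sibony \cite{BS} show that weighted averages of the currents $f_*[\Bb_r]$ have a closed limit when $b/T\to0$, and a $dd^c$-closed limit when $\liminf b/T=0$. For $X=\Pp^k$ the latter is the classical condition for the density of the image. For Ahlfors currents themselves the two conditions behave differently.

\begin{theorem}
Let $f:\Cc^k\to X$ be nondegenerate. If $b(r)/T(r)\to0$, then $f$ has an Ahlfors current. On the other hand, for each $k\geq2$ there is a nondegenerate $f:\Cc^k\to\Pp^k$ with $\liminf b(r)/T(r)=0$ and without Ahlfors current.
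\end{theorem}

\begin{proof}
Put $G(r)=I(r^2)$. If $f$ has no Ahlfors current, then $a_kG$ is bounded. If moreover $b/T\to0$, then $r(TG)'=a_kG-T/b$ tends to $-\infty$. This is impossible because $TG>0$.

For the example, apply the proposition with $b_n=Q^{j^2}$ for $j^2\leq n<(j+1)^2$. For $n=j^2+2j-1$ and $j$ large,
$$b(r_n)\leq K_1Q^{j^2},\qquad T(r_n)\geq K_1^{-1}\sum_{l=j^2}^{n-1}b_l=K_1^{-1}(2j-1)Q^{j^2},$$
so $b(r_n)/T(r_n)\to0$ along these indices.
\end{proof}

\end{document}
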